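\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Number of moduli for a union of smooth curves]{A direct computation of the number of moduli for a union of smooth curves in $(\CC^2,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Genzmer's theorem on unions of smooth plane curves: a generic one admits a Saito vector field, and its number of moduli is given by an algorithm on its desingularization.
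\end{abstract}

\maketitle

\section*{Introduction}

Zariski asked in \cite{Z} how many analytic parameters remain in a germ of plane curve once its topological class is fixed. For a branch, the analytic classification is due to Hefez and Hernandes \cite{HH}, and a formula for this number of moduli to Genzmer \cite{Gbranch}. Ordinary multiple points were treated by Granger \cite{Gr}, and all unions of smooth curves by Genzmer \cite{G}. The result of \cite{G} has three parts: a system attached to the desingularization has a unique admissible solution, a generic curve has a Saito vector field, and the admissible solutions determine the number of moduli. Its proof rests on the description of generic Saito bases obtained in \cite{Gmodule} from the deformation theory of foliations, on Hertling's multiplicity formula, and on a case analysis along the desingularization tree. The later extension to all reduced curves \cite{Gfield} also builds on \cite{Gmodule}, and has a longer combinatorial part.

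This article proves the three parts (Proposition \ref{unique}, Theorems \ref{saito} and \ref{moduli}) without any of these tools. A single integer $e(S)$ decides all the cases. Genericity comes down to the non-degeneracy of one Hankel form, in Proposition \ref{key}. The Saito vector field is then any vector field tangent to $S$ that has least tangency with finitely many smooth test curves. Apart from textbook facts, we use only Saito's criterion. Singular branches are not considered.

Several ideas are borrowed. The use of an auxiliary smooth curve, and Lemma \ref{add}, come from \cite[Lemma 13]{G} and \cite{Gmodule}. Bounding multiplicities from below by deforming the curve is the principle of \cite{Gmodule}, and computing cohomology from a basis that survives the blowing-up is that of \cite{Gbranch}. The sign argument on indices is modelled on Camacho and Sad \cite{CS}, and Hankel forms are a classical tool of rational interpolation.

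\section{Notation}

Every curve $S$ below is a union of smooth germs, and $\nu=\nu(S)$ is its multiplicity. The desingularization $E=E_1\circ\dots\circ E_N$ blows up the singular points $c_1=0,c_2,\dots,c_N$ of the successive strict transforms. Let $D_k$ be the divisor created by $E_k$, let $S_k$ be the germ of the strict transform at $c_k$, and put $\nu_k=\nu(S_k)$. For $k\ge2$ the point $c_k$ lies on a single divisor $D_{k^-}$, which is transverse to the branches of $S_k$. We call $k^-$ the \emph{parent} of $k$, and $k$ a \emph{child} of $k^-$. The set $\mathfrak N(k)$ of neighbours of $k$ consists of its parent and its children. The number of branches attached to $D_k$ is $n_k=\nu_k-\sum_{j^-=k}\nu_j$.

We write $D$ for the divisor of the blowing-up of the origin, and $S_p$ for the germ of the strict transform at a point $p$ where it meets $D$. We use the chart $(x,t)$ with $y=xt$. For $\Delta\in\{0,1\}$, the symbol $C\cup\Delta D$ means $C$ if $\Delta=0$ and $C\cup D$ if $\Delta=1$.

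Write the branches as graphs $y=\varphi_k(x)$ with $\varphi_k(0)=0$. The topological class is given by the numbers $\ord(\varphi_k-\varphi_m)$. The tuples $(\varphi_k)$ of one class form a set $\mathcal B$, which is a linear space with finitely many hyperplanes removed. A property holds for \emph{generic} $S$ if it holds on a non-empty Zariski open subset of $\mathcal B$, defined by finitely many Taylor coefficients. We use three remarks freely.
\begin{itemize}
\item The germs $S_p$ vary independently over their whole classes. So they are generic when $S$ is.
\item So is $S_p\cup D$, for analytically invariant properties. Indeed, take a curve in a given open subset of its class, and write it $\Phi(S_p^0\cup D)$ with $\Phi$ an automorphism. The Taylor coefficients of $\Phi(S_p\cup D)$ are rational functions of those of $S_p$, regular at $S_p^0$.
\item Forgetting a branch is linear and surjective. So a generic $S$ can be completed to a generic $S\cup l$, with prescribed contacts between $l$ and $S$.
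\end{itemize}

\section{The system of the proximity matrix: a combinatorial invariant}

Given $(\Delta_k)\in\{0,1\}^N$, put $\delta_1=0$ and $\delta_k=\Delta_{k^-}$ for $k\geq2$. The system $(\mathcal H)$ of \cite{G} applies the proximity matrix to a vector $(s_k)$, and so defines integers $\epsilon_k$, of either sign:
\[
(\mathcal H):\qquad s_k=\fl{\frac{\nu_k+1+\Delta_k-\delta_k}{2}},\qquad \epsilon_k=s_k-\sum_{j^-=k}s_j .
\]
The solution is \emph{admissible} if, for every $k$,
\[
(\star):\qquad \epsilon_k\ge n_k\ \text{ if }\Delta_k=1,\qquad\quad
\epsilon_k\ge2-\sum_{j\in\mathfrak N(k)}\Delta_j\ \text{ if }\Delta_k=0 .
\]

We define three topological invariants by induction on $N$, starting from $e(S)=1$ for a smooth curve:
\begin{gather*}
e(S)=\sum_p\theta(S_p),\\
\Delta(S)=\begin{cases}1&\text{if }e(S)\le2,\\0&\text{if }e(S)\ge3,\end{cases}
\qquad
\theta(S)=\begin{cases}0&\text{if $\nu(S)$ is even,}\\2\Delta(S)-1&\text{if $\nu(S)$ is odd.}\end{cases}
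\end{gather*}
Both $e(S)$ and $\theta(S)$ have the parity of $\nu(S)$.

\begin{prop}\label{unique}
The system $(\mathcal H)$ has exactly one admissible solution. It is given by $\Delta_1=\Delta(S)$ and $\Delta_k=\Delta(S_k\cup\delta_kD_{k^-})$ for $k\ge2$.
\end{prop}

We first look at the effect of adding a smooth curve $l\not\subset S$. Call $l$ a \emph{companion} of $S$ if $e(S\cup l)=e(S)+1$ when $e(S)\ne3$, and $e(S\cup l)=2$ when $e(S)=3$.

\begin{lem}\label{step}
One has $e(S\cup l)=e(S)\pm1$, with the sign $+$ if $l$ is transverse to all the branches of $S$. Moreover, $S$ has a companion transverse to any given smooth curve.
\end{lem}

\begin{proof}
In the sum defining $e$, only the term at the point $p$ of $l$ changes. This term lies in $\{-1,0,1\}$ and changes parity. It goes from $0$ to $1$ if $p$ is a new point, and from $1$ to $0$ if $\theta(S_p)=1$. When $e(S)=3$ there are at least three points of the latter kind.
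\end{proof}

Consequently, if $D$ is smooth and transverse to the branches of a curve $C$,
\begin{equation}\label{floors}
\begin{aligned}
\fl{\frac{\nu(C)+\Delta(C\cup D)}2}&=\frac{\nu(C)+\theta(C)}2,\\
\fl{\frac{\nu(C)+1-\Delta(C)}2}&=\frac{\nu(C)-\theta(C)}2 .
\end{aligned}
\end{equation}
This is clear if $\nu(C)$ is even. Otherwise $e(C)$ is odd, so that $\Delta(C\cup D)=\Delta(C)$, and it is clear again.

\begin{proof}[Proof of Proposition \ref{unique}]
Put $e_k=e(S_k)=n_k+\sum_{j^-=k}\theta(S_j)$. The stated rule says that $\Delta_k=1$ if and only if $e_k+\delta_k\le2$. Suppose that it holds at the children of $k$, and apply (\ref{floors}) to them. If $\Delta_k=1$, we get
\[
\epsilon_k-n_k=s_k-\frac{\nu_k+e_k}2=\fl{\frac{2-e_k-\delta_k}2}.
\]
If $\Delta_k=0$, we get
\begin{equation}\label{eps}
\epsilon_k-2+\sum_{j\in\mathfrak N(k)}\Delta_j=s_k-2+\delta_k-\frac{\nu_k-e_k}2=\fl{\frac{e_k+\delta_k-3}2}.
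\end{equation}
So $(\star)$ at $k$ is equivalent to the rule at $k$. By induction from the leaves, a solution is admissible if and only if it obeys the rule everywhere. The rule determines the $\Delta_k$ one after the other from the root.
\end{proof}

\begin{example}
If $N=2$, $n_1=3$ and $n_2=5$, then $e_2=5$, $\theta(S_2)=-1$ and $e_1=2$. Hence $(\Delta_1,\Delta_2)=(1,0)$, as found in \cite{G}.
\end{example}

\section{Saito vector fields}

\subsection{Definitions}

Let $f$ be a reduced equation of $S$, and $\Der(S)$ the module of vector fields tangent to $S$. By Saito \cite{S}, it is free of rank $2$, and two of its elements $X,Y$ form a basis if and only if $X\wedge Y$ is $f\,\partial_x\wedge\partial_y$ times a unit.

A vector field $X$, of multiplicity $\nu(X)$, is \emph{dicritical} if its initial part is a multiple of $x\partial_x+y\partial_y$. Put $\Delta(X)=0$ in this case and $\Delta(X)=1$ otherwise. The \emph{divided pull-back} is $X'=x^{\Delta(X)-\nu(X)}E_1^*X$. It is tangent to $D$ if and only if $\Delta(X)=1$. We record both invariants in the \emph{weight}
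\[
h(X)=2\nu(X)+1-\Delta(X),\qquad h(S)=\min_{X\in\Der(S)}h(X).
\]
One has $h(gX)=2\nu(g)+h(X)$ and $h(X+Y)\ge\min(h(X),h(Y))$, so every basis contains an element of weight $h(S)$. A field of weight $h(S)$ in $\Der(S)$ is \emph{optimal}, that is, of least multiplicity in $\Der(S)$.

If $X,Y$ is a basis and $f'=f/x^\nu$, then $X'\wedge Y'$ is $x^\gamma f'\,\partial_x\wedge\partial_t$ times a unit, where
\begin{equation}\label{wedge}
h(X)+h(Y)=2\nu+\Delta(X)+\Delta(Y)-2\gamma .
\end{equation}
Two fields tangent to $D$ are collinear along $D$, so $\gamma\ge\Delta(X)\Delta(Y)$. Therefore
\begin{equation}\label{upper}
h(X)+h(Y)\le2\nu+1,\qquad\text{and in particular}\qquad h(S)\le\nu .
\end{equation}

As in \cite{G}, the curve $S$ is of type $(\mathfrak E)$ or $(\mathfrak O)$, for $\nu$ even or odd, if it has a basis of non-dicritical fields of multiplicities $\lfloor\nu/2\rfloor$ and $\lceil\nu/2\rceil$. It is of type $(\mathfrak E_d)$ or $(\mathfrak O_d)$ if it has a basis of dicritical fields of multiplicities $\lfloor(\nu-1)/2\rfloor$ and $\lceil(\nu-1)/2\rceil$. The parity of $h(S)$ shows that these cases exclude each other. A basis is of type $(\mathfrak E_d')$ if it consists of a dicritical field of multiplicity $\nu/2-1$ and a non-dicritical field of multiplicity $\nu/2+1$.

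\begin{defn}[\cite{G}]
Let $\mathcal Q$ consist of the origin and the points where a strict transform of $S$ meets the exceptional divisor at some stage of $E$. The \emph{relative strict transform} $C_q$ at $q\in\mathcal Q$ is defined inductively, from $C_0=S$. If $q$ lies on the divisor created by blowing up $r$, then $C_q$ is the germ at $q$ of the strict transform of $S$, together with this divisor when $C_r$ is of type $(\mathfrak E)$ or $(\mathfrak O)$. A vector field $X$ is \emph{Saito} for $S$ if, for every $q\in\mathcal Q$, its iterated divided pull-back $X_q$ is tangent to $C_q$ and optimal for it.
\end{defn}

Let $l=\{L=0\}$ be a smooth curve not contained in $S$. We say that $X\in\Der(S)$ is \emph{$l$-minimal} if the order of $X(L)|_l$ is the least possible in $\Der(S)$.

\begin{lem}\label{add}
A field $X$ is $l$-minimal if and only if it belongs to a basis $X,Y$ of $\Der(S)$ with $Y$ tangent to $l$. In that case $LX,Y$ is a basis of $\Der(S\cup l)$. The fields that are not $l$-minimal form a proper submodule.
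\end{lem}

\begin{proof}
The map $X\mapsto X(L)|_l$ is linear and non-zero, with values in a ring of power series in one variable. Of the images of two basis elements, one divides the other. A subtraction thus gives a basis $X_0,Y$ with $Y$ tangent to $l$. For any such basis, $g_1X_0+g_2Y$ is $l$-minimal if and only if $g_1$ is a unit, and is tangent to $l$ if and only if $L$ divides $g_1$.
\end{proof}

\subsection{Numerical properties of a generic curve}

For $\Delta\in\{0,1\}$, let $\XX_\Delta$ be the sheaf along $D$ of vector fields tangent to the strict transform of $S$ and to $\Delta D$. It is locally free of rank $2$, and its determinant is $\OO((\nu-1-\Delta)D)$ by Saito's criterion. By Hartogs' theorem, the sections of $\XX_\Delta(-nD)$ are the pull-backs of the $X\in\Der(S)$ with $h(X)\ge2n+1+\Delta$. Put $V_\Delta=\XX_\Delta|_D$, so that $\XX_\Delta(-nD)|_D=V_\Delta(n)$.

Call \emph{trace} of a field $Ax^\Delta\partial_x+P\partial_t$ the pair $(A,P)|_{x=0}$. Apply Lemma \ref{add} to $S_p$ and $l=D$, and multiply $X$ and $Y$ by suitable units. With $u=t-p$, the traces of the germs of $\XX_\Delta$ at $p$ are then generated by
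\begin{equation}\label{local}
\begin{aligned}
&(u^{j_p},\beta_p),\quad(0,u^{i_p})&&\text{if $\Delta=0$ (the traces of $X$ and $Y$),}\\
&(u^{j_p},0),\quad(\alpha_p,u^{i_p})&&\text{if $\Delta=1$ (the traces of $xX$ and $Y$),}
\end{aligned}
\end{equation}
for some $\alpha_p,\beta_p\in\CC\{u\}$. Saito's criterion gives $i_p+j_p=\nu(S_p)$. When $i_p=j_p$, the residue $\kappa_p$ of $\alpha_pu^{-i_p}\,du$ depends only on $S_p$. It is the Camacho--Sad index of $Y$ along $D$.

Let $\mathcal N_\Delta(S)\subset\CC[t]^2$ be the set of pairs that are traces of germs of $\XX_\Delta$ at every $p$. Put $F=\prod(t-p)^{i_p}$ and $G=\prod(t-p)^{j_p}$. By the Chinese remainder theorem there are polynomials $\alpha,\beta$ such that
\begin{equation}\label{global}
\begin{aligned}
\mathcal N_1(S)&=\{(A,QF)\ :\ Q\in\CC[t],\ A\equiv Q\alpha \bmod G\},\\
\mathcal N_0(S)&=\{(QG,P)\ :\ Q\in\CC[t],\ P\equiv Q\beta \bmod F\}.
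\end{aligned}
\end{equation}
A section of $V_\Delta(n)$, once divided by $x^n$, has a trace $(A,P)$, which determines it. In the other chart $(y,s=1/t)$ one has $x\partial_x=y\partial_y$ and $\partial_t=sy\partial_y-s^2\partial_s$. Regularity at $s=0$ therefore shows that $(A,P)\in\mathcal N_\Delta(S)$ and
\begin{equation}\label{infinity}
\deg P\le n+2,\qquad
\begin{cases}\deg(tA+P)\le n+1&\text{if }\Delta=1,\\ \deg A\le n-1&\text{if }\Delta=0.\end{cases}
\end{equation}

\begin{lem}\label{cramer}
On a non-empty Zariski open set $\mathcal U\subset\mathcal B$, the space $\mathcal N_\Delta(S)$ is defined by linear equations whose coefficients are polynomial functions of $S$. The same holds for the polynomial traces at a single point $p$, as $S_p$ varies.
\end{lem}

\begin{proof}
Let $t=t_k(x)$ be the branches of the strict transform. For $A,P$ holomorphic near the points $p$, the vectors
\[
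\bigl(P(x,t_k)-x^\Delta A(x,t_k)\,t_k'\bigr)_{k}\in\CC\{x\}^\nu
\]
form a $\CC\{x\}$-module $\Lambda_\Delta$ of rank $\nu$. A pair in $\CC[t]^2$ belongs to $\mathcal N_\Delta(S)$ if and only if its vector lies in $x\Lambda_\Delta$. By division by $\prod(t-t_k)$, the vectors of the pairs $(t^n,0)$ and $(0,t^n)$ with $n<\nu$ generate $\Lambda_\Delta$. Choose $\nu$ of them whose determinant has the least order, over all choices and all curves in $\mathcal B$. On the open set where this order is reached they form a basis of $\Lambda_\Delta$, and Cramer's rule gives the equations. The proof for a single point is identical.
\end{proof}

The next statement is the heart of the proof. Only $\lambda=-1$ is used afterwards, but the induction needs the other values.

\begin{prop}\label{key}
Put $\Delta=\Delta(S)$ and $a=\lfloor(\nu-1-\Delta)/2\rfloor$, and fix $\lambda\in\CC\setminus\mathbb R_{>0}$. For generic $S$:
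\begin{enumerate}
\item $i_p-j_p=\theta(S_p)$ for all $p$, so that $\deg F=\frac{\nu+e(S)}2$ and $\deg G=\frac{\nu-e(S)}2$;
\item $\mathcal N_\Delta(S)$ contains no non-zero pair $(A,P)$ with
\[
\deg P\le a+1,\qquad
\begin{cases}\deg(tA-\lambda P)\le a&\text{if }\Delta=1,\\ \deg A\le a-2&\text{if }\Delta=0;\end{cases}
\]
\item $H^0(V_\Delta(n))=0$ for all $n<a$, and hence $h(S)\ge2a+1+\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{infinity}), assertion (3) follows from (2) with $\lambda=-1$. We prove (1) and (2) by induction on $N$. The induction hypothesis applies to $S_p$ and $S_p\cup D$ whenever $S_p$ is singular. Write $e=e(S)$.

\smallskip
\emph{Step 1: proof of (1).} If $S_p$ is smooth, then $i_p=1$ and $j_p=0$. Otherwise take $X,Y$ as in (\ref{local}). One has $j_p\ge\nu(X)$, strictly if $X$ is dicritical. So (3) for $S_p$ and $S_p\cup D$, together with (\ref{floors}), gives
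\begin{gather*}
j_p\ge\left\lceil\frac{h(S_p)}2\right\rceil\ge\frac{\nu(S_p)-\theta(S_p)}2,\\
i_p\ge\nu(Y)\ge\fl{\frac{h(S_p\cup D)}2}\ge\frac{\nu(S_p)+\theta(S_p)}2 .
\end{gather*}
Since $i_p+j_p=\nu(S_p)$, all these inequalities are equalities.

\smallskip
\emph{Step 2: a Hankel form.} Let $\Res$ denote the sum of the residues of a rational function at its finite poles. It vanishes on polynomials and on functions of degree at most $-2$. Define an integer $d\ge0$, and a bilinear form $B$ on the polynomials of degree $<d$, by
\[
\begin{aligned}
d&=a+2-\deg F=\fl{\tfrac{2-e}2},& B(Q,R)&=\Res\frac{QR\,(\alpha-\lambda F/t)}{G}&&\text{if }\Delta=1,\\
d&=a-1-\deg G=\fl{\tfrac{e-3}2},& B(Q,R)&=\Res\frac{QR\,\beta}{F}&&\text{if }\Delta=0 .
\end{aligned}
\]
We claim that (2) holds if $B$ is non-degenerate, which includes the case $d=0$. Take a pair with the degrees in (2) and write it as in (\ref{global}), so that $\deg Q<d$. Then $B(Q,R)$ equals
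\[
\Res\frac{R\,(A-\lambda P/t)}{G}\quad\text{if }\Delta=1,\qquad\qquad \Res\frac{RP}{F}\quad\text{if }\Delta=0 .
\]
The fraction has degree at most $2a-1+\Delta-\nu\le-2$. Thus $B(Q,\cdot)=0$, and $Q=0$. If $\Delta=1$, then $P=0$ and $A$ is a multiple of $G$ of degree $<a$, while $\deg G=\nu-a-2+d\ge a$. If $\Delta=0$, then $A=0$ and $P$ is a multiple of $F$ of degree $<a+2$, while $\deg F=\nu-a+1+d\ge a+2$. In both cases the pair is zero.

\smallskip
\emph{Step 3: some $\theta(S_p)$ is non-zero.} By Lemma \ref{cramer}, (2) is a Zariski open condition on $\mathcal U$, so one example in $\mathcal U$ is enough. Start from $S\in\mathcal U$ satisfying (1). For $g\in\CC[t]$, move the germs $S_p$ by
\[
(x,t)\mapsto\bigl(x\exp g(t),\,t\bigr)\ \text{ if }\Delta=1,\qquad
(x,t)\mapsto\bigl(x,\,t+xg'(t)\bigr)\ \text{ if }\Delta=0,
\]
and blow down. This gives a curve $S^g\in\mathcal B$. A trace $(A,P)$ becomes $(A+g'P,P)$, respectively $(A,P+g'A)$. So $F$ and $G$ are unchanged, and $\alpha$ becomes $\alpha+g'F$, respectively $\beta$ becomes $\beta+g'G$. This adds to $B$ the form
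\begin{equation}\label{added}
\sum_p\rho_p\,g'(p)\,Q(p)R(p).
\end{equation}
Here $p$ runs over the poles of $F/G$, respectively $G/F$. By (1) these poles are simple, with residues $\rho_p\neq0$, and they are the points where $\theta(S_p)=-1$, respectively $\theta(S_p)=1$.

There are at least $d$ such points. If $\Delta=0$ there are at least $e\ge d$. If $e<0$ there are at least $-e\ge d$. If $e\in\{1,2\}$ then $d=0$. If $e=0$ then $d=1$, and some $\theta(S_p)$ is $-1$ because they do not all vanish.

Choose $g$ with $g'(p)\ne0$ at exactly $d$ of these points. Then (\ref{added}) is non-degenerate, since the values at $d$ points are coordinates on the polynomials of degree $<d$. Hence the form $B$ of $S^{zg}$ is non-degenerate for all but finitely many $z\in\CC$. For small $z$, the curve $S^{zg}$ lies in $\mathcal U$.

\smallskip
\emph{Step 4: every $\theta(S_p)$ is zero.} Now $\Delta=1$, $F=G$, $d=1$ and
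\[
B(1,1)=\sum_p\kappa_p-\lambda .
\]
There is exactly one trace $(\alpha_p,u^{i_p})$ with $\alpha_p$ a polynomial of degree $<j_p$. By Lemma \ref{cramer}, $\kappa_p$ is therefore a rational function of $S_p$. The $S_p$ vary independently, so $B(1,1)$ is generically non-zero as soon as one $\kappa_p$ is non-constant. It remains to show that a constant $\kappa_p$ is a positive real number.

We may assume $\kappa_p\ne1$. Put $\nu(S_p)=2m$. By Step 1, the field $Y$ has multiplicity $m$. Its initial part is $x\xi\partial_x+\eta\partial_u$, with $\xi(0,u)=\kappa_pu^{m-1}$ and $\eta(0,u)=u^m$. Blowing up $p$ by $u=xv$, we obtain from $Y$ the pair
\[
(A,P)=\bigl(\xi(1,v),\ \eta(1,v)-v\,\xi(1,v)\bigr)\in\mathcal N_1(S_p).
\]
Up to terms of lower degree, $vA=\kappa_pv^m$ and $P=(1-\kappa_p)v^m$. By (\ref{global}) and (1) for $S_p$, the polynomial $P$ has a factor of degree $m+e(S_p)/2$. So $e(S_p)\le0$, whence $\Delta(S_p)=1$, and the integer $a$ of $S_p$ is $m-1$. The pair thus violates (2) for generic $S_p$, with the constant $\kappa_p/(1-\kappa_p)$ in place of $\lambda$. By induction this constant is a positive real number, and then so is $\kappa_p$.
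\end{proof}

Two bounds follow at once from (1) and (\ref{global}). If $X\in\Der(S)$ is not dicritical, the trace of $X'$ in $\mathcal N_1(S)$ has $P\ne0$, of degree at most $\nu(X)+1$ and divisible by $F$. If $X$ is dicritical, the trace of $X'$ in $\mathcal N_0(S)$ has $A\ne0$, of degree at most $\nu(X)-1$ and divisible by $G$. Hence, for generic $S$,
\begin{equation}\label{kinds}
h(X)\ge\begin{cases}\nu+e(S)-2&\text{if }\Delta(X)=1,\\ \nu-e(S)+3&\text{if }\Delta(X)=0.\end{cases}
\end{equation}

\begin{cor}\label{types}
Let $S$ be generic and $\Delta=\Delta(S)$. Write $\nu-1-\Delta=a_1+a_2$ with $a_1\le a_2\le a_1+1$.
\begin{enumerate}
\item $h(S)=2a_1+1+\Delta$. This is $\nu-1$ if $e(S)$ lies in
\[
\mathcal I=\{\dots,-3,-1,1\}\cup\{4,6,8,\dots\},
\]
and $\nu$ otherwise. The weight $h(S)+1$ can occur in $\Der(S)$ only if $e(S)\in\{2,3\}$.
\item $\XX_\Delta\simeq\OO(a_1D)\oplus\OO(a_2D)$. The curve $S$ is of type $(\mathfrak E)$ or $(\mathfrak O)$ if $\Delta=1$, and of type $(\mathfrak E_d)$ or $(\mathfrak O_d)$ if $\Delta=0$.
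\end{enumerate}
\end{cor}

\begin{proof}
(1) The number $h_0=2a_1+1+\Delta$ is the element of $\{\nu-1,\nu\}$ that has the parity of $1+\Delta$. It is $\nu-1$ exactly when $e(S)\in\mathcal I$. By Proposition \ref{key} and (\ref{upper}), $h_0\le h(S)\le\nu$. A field of weight $h_0+1$ has $\Delta(X)\ne\Delta$. By (\ref{kinds}), this forces $h_0+1=\nu+1$ and $e(S)\in\{2,3\}$. In particular $h(S)=h_0$.

(2) The bundle $V_\Delta$ on $D\simeq\mathbb P^1$ is a sum of two line bundles, its degree is $-a_1-a_2$, and $H^0(V_\Delta(a_1-1))=0$. So $V_\Delta=\OO(-a_1)\oplus\OO(-a_2)$. Thus $H^1(V_\Delta(n))=0$ for all $n>a_1$, and the theorem on formal functions gives $H^1(\XX_\Delta(-nD))=0$ for all $n>a_1$. The section of $V_\Delta(a_k)$ that spans the $k$-th summand therefore lifts to a section $X_k$ of $\XX_\Delta(-a_kD)$. These two sections split $\XX_\Delta$, and they form a basis of $\Der(S)$ by Saito's criterion.

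The weight of $X_k$ is $2a_k+1+\Delta$ or $2a_k+2+\Delta$. By (1) we may assume $h(X_1)=2a_1+1+\Delta$. Adding $x^{a_2-a_1}X_1$ to $X_2$ if necessary, we get $h(X_2)=2a_2+1+\Delta$. This basis has the stated type.
\end{proof}

\subsection{Existence}

Least tangency with a smooth curve survives blowing-up, and least tangency with a companion implies optimality.

\begin{lem}\label{propagate}
Let $C$ and $C\cup l$ be generic, and let $X\in\Der(C)$ be $l$-minimal.
\begin{enumerate}
\item Let the strict transform $l'$ of $l$ meet $D$ at $p$. Then $X'$ is $l'$-minimal for $C_p\cup\Delta(X)D$.
\item If $l$ is a companion of $C$, then $h(X)=h(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu=\nu(C)$ and take $Y$ as in Lemma \ref{add}. The set $\mathcal I$ contains no two consecutive integers. So Lemma \ref{step}, Corollary \ref{types} and (\ref{upper}) give
\begin{equation}\label{squeeze}
2\nu\le h(C)+h(C\cup l)\le h(X)+h(Y)\le2\nu+1 .
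\end{equation}

(1) By (\ref{wedge}) and (\ref{squeeze}), $\gamma=\Delta(X)\Delta(Y)$. Saito's criterion shows that $X'$ and $x^{\Delta(X)-\gamma}Y'$ form a basis for $C_p\cup\Delta(X)D$. The second field is tangent to $l'$, and Lemma \ref{add} applies.

(2) Otherwise (\ref{squeeze}) gives $h(X)=h(C)+1$ and $h(C)+h(C\cup l)=2\nu$. The first equality forces $e(C)\in\{2,3\}$. As $l$ is a companion, $e(C\cup l)\in\{2,3\}$ too. Neither lies in $\mathcal I$, so $h(C)+h(C\cup l)=2\nu+1$, a contradiction.
\end{proof}

\begin{thm}\label{saito}
Let $S$ be a generic union of smooth curves.
\begin{enumerate}
\item A generic linear combination $X$ of a basis of $\Der(S)$ is Saito for $S$. It realizes the admissible solution of $(\mathcal H)$: the divisor $D_k$ is invariant if and only if $\Delta_k=1$, and $\nu(X_{c_k})+1=s_k+\delta_k$.
\item There is a smooth curve $l$ such that $S\cup l$ has no basis of type $(\mathfrak E_d')$.
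\end{enumerate}
\end{thm}

\begin{proof}
(1) For each $q\in\mathcal Q$, choose a companion of $C_q$ transverse to the exceptional divisor. It is the strict transform of a smooth curve $l_q$, and we use the same name for all the strict transforms of $l_q$. Being a companion is a topological condition, so we may take $S\cup l_q$ generic. Then $C_r$ and $C_r\cup l_q$ are generic for every $r$ on the path from $0$ to $q$. By Lemma \ref{add}, a generic combination $X$ is $l_q$-minimal for all $q$.

We show, by induction from the origin, that $X_r$ is tangent to $C_r$ and is $l_q$-minimal for $C_r$ whenever $q$ is equal or infinitely near to $r$. Suppose this holds at $r$. Lemma \ref{propagate}(2), applied to $l_r$, gives $h(X_r)=h(C_r)$. So $X_r$ is optimal. By Corollary \ref{types}, $\Delta(X_r)=\Delta(C_r)$, and this number is $1$ exactly when $C_r$ is of type $(\mathfrak E)$ or $(\mathfrak O)$. Lemma \ref{propagate}(1) now carries the hypothesis to the points that follow $r$. Thus $X$ is Saito.

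The numbers $\Delta(C_{c_k})$ obey the rule of Proposition \ref{unique}, so they are the $\Delta_k$. Corollary \ref{types} then gives $\nu(X_{c_k})=\lfloor(\nu_k+\delta_k-1+\Delta_k)/2\rfloor=s_k+\delta_k-1$.

(2) Take $l=l_0$ and $C=S\cup l$. By the definition of a companion, $e(C)\ne4$. A basis of type $(\mathfrak E_d')$ would consist of a dicritical field of weight $\nu(C)-1$ and a non-dicritical field of weight $\nu(C)+2$. By (\ref{kinds}), the first requires $e(C)\ge4$ and the second $e(C)\le4$.
\end{proof}

\section{The number of moduli}

The number of moduli is the generic codimension of an analytic class in $\mathcal B$, computed on jets of high order. The tangent space to $\mathcal B$ is
\[
T(S)=\bigl\{(\psi_k)\in x\,\CC\{x\}^\nu\ :\ \ord(\psi_k-\psi_m)\ge\ord(\varphi_k-\varphi_m)\bigr\}.
\]
The tangent space to the analytic class consists of the normal components $\eta(x,\varphi_k)-\xi(x,\varphi_k)\varphi_k'$ of the fields $\xi\partial_x+\eta\partial_y$ that vanish at the origin. Let $M(S)$ be its codimension in $T(S)$, and put $\sigma(S)=\dim H^1(D,\XX_1)$. The following decomposition is known, and \cite{G} quotes it from \cite{Gbranch}. We include a proof for completeness.

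\begin{lem}\label{sum}
For singular $S$, one has $M(S)=\sigma(S)+\sum_{k=2}^N\sigma(S_k\cup D_{k^-})$.
\end{lem}

\begin{proof}
An element of $T(S)$ is a family of normal fields along the branches which, on any two of them, is induced by a vector field vanishing at the origin. So $M$ does not depend on the coordinates, and it vanishes for two branches. It is enough to show that $M(S)=\sigma(S)+\sum_pM(S_p\cup D)$.

In the chart $(x,t)$, the space $T(S)$ becomes $\bigoplus_p\bigl(\CC\cdot(1,\dots,1)\oplus T(S_p)\bigr)$. It contains the module $\Lambda_1$ from the proof of Lemma \ref{cramer}. Since $\partial_t$ induces $(1,\dots,1)$, the summand at $p$ of the quotient by $\Lambda_1$ is $T(S_p)$ modulo the fields tangent to $D$ and vanishing at $p$. Its dimension is $M(S_p\cup D)$, because the normal component along $D$ can always be removed by a vector field vanishing at $p$.

Finally, let $\mathfrak T\simeq\OO(-D)^2$ be the sheaf of fields tangent to $D$. Its sections are the pull-backs of the fields vanishing at the origin, and $H^1(\mathfrak T)=0$. So the quotient of $\Lambda_1=H^0(\mathfrak T/\XX_1)$ by these fields is $H^1(\XX_1)$.
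\end{proof}

\begin{thm}\label{moduli}
The number of moduli of a singular union of smooth curves $S$ is the sum, over the curves $C=S$ and $C=S_k\cup D_{k^-}$ for $2\le k\le N$, of the generic values
\begin{equation}\label{sigma}
\sigma(C)=\fl{\frac{(\nu(C)-3)^2}4}+\max\left(0,\fl{\frac{e(C)}2}-1\right).
\end{equation}
Equivalently, let $(\epsilon^C,\Delta^C)$ be the admissible solution for $C$, and put $\nu=\nu(C)$ and $w=\epsilon_1^C+\sum_{k^-=1}\Delta_k^C$. Then
\[
\sigma(C)=\begin{cases}
(\nu-2)(\nu-4)/4&\text{in type }(\mathfrak E),\\
(\nu-3)^2/4&\text{in type }(\mathfrak O),\\
(\nu-2)(\nu-4)/4-1+w&\text{in type }(\mathfrak E_d),\\
(\nu-3)^2/4-2+w&\text{in type }(\mathfrak O_d),
\end{cases}
\]
and the last two types occur exactly when $\Delta_1^C=0$.
\end{thm}

\begin{proof}
The curves $C$ are generic when $S$ is, so by Lemma \ref{sum} it remains to compute $\sigma(C)$. Put $e=e(C)$ and $\Delta=\Delta(C)$. For $n\ge0$ one has
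\[
h^1(\OO(nD))=\sum_{k\ge0}h^1(\OO_{\mathbb P^1}(k-n))=\binom n2 .
\]
Corollary \ref{types} therefore gives
\[
h^1(\XX_\Delta)=\binom{a_1}2+\binom{a_2}2=\fl{\frac{(\nu-2-\Delta)^2}4}.
\]
If $\Delta=1$, this is (\ref{sigma}). If $\Delta=0$, then by (\ref{local}) the quotient $\XX_0/\XX_1$ is the subsheaf $\OO(-1-\deg G)$ of the normal bundle of $D$. It has $h^0=0$ and $h^1=\deg G=(\nu-e)/2$. Hence
\[
\sigma(C)=\fl{\frac{(\nu-2)^2}4}-\frac{\nu-e}2=\fl{\frac{(\nu-3)^2}4}+\fl{\frac e2}-1,
\]
which is (\ref{sigma}) again. In this case (\ref{eps}) gives $w=\lceil e/2\rceil$, and the second form of the formula follows.
\end{proof}

\begin{example}
Take the last example of \cite{G}, a chain of three blowing-ups with $(n_1,n_2,n_3)=(4,2,4)$. The multiplicities $10,6,4$ are even, so $(e_1,e_2,e_3)=(4,2,4)$, and the admissible solution has $(\Delta_1,\Delta_2,\Delta_3)=(0,1,0)$. Formula (\ref{sigma}) gives the following table.
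\begin{center}
\begin{tabular}{cccc}
$C$ & $S$ & $S_2\cup D_1$ & $S_3\cup D_2$\\ \hline
$\nu(C)$ & $10$ & $7$ & $5$\\
$e(C)$ & $4$ & $3$ & $5$\\
Type & $(\mathfrak E_d)$ & $(\mathfrak O_d)$ & $(\mathfrak O_d)$\\
$\sigma(C)$ & $12+1$ & $4+0$ & $1+1$
\end{tabular}
\end{center}
The number of moduli is $19$, in agreement with \cite{G}.
\end{example}

\end{document}
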